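\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\U}{\mathcal U}
\newcommand{\Q}{\mathcal Q}
\newcommand{\C}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cost}{cost}

\begin{document}

\title[Weak density of orbit equivalence classes]{Weak density of orbit equivalence classes and strongly treeable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
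We prove that if a strongly treeable group splits over a finite subgroup, then each of its free probability-measure-preserving actions has a weakly dense orbit equivalence class. This answers a question of Bowen for all finitely generated groups with more than one end, including $\mathit{PSL}(2,\Z)$, and for all non-trivial free products. We obtain the same conclusion for closed hyperbolic surface groups. For an arbitrary infinite strongly treeable group, we prove a version with an additional free factor of arbitrarily small cost.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a countable group and $(X,\mu)$ a non-atomic standard probability space. The probability-measure-preserving (p.m.p.) actions of $G$ on $X$ form a Polish space $A(G,X,\mu)$, for which we refer to \cite{ke}. Writing $g^\alpha$ for the automorphism by which $g$ acts under $\alpha$, we have $\alpha_n\to\alpha$ in its \emph{weak topology} when $\mu(g^{\alpha_n}A\bigtriangleup g^\alpha A)\to0$ for all $g\in G$ and all Borel sets $A$. We denote by $R_\alpha$ the orbit equivalence relation of $\alpha$, and by $[\alpha]_{OE}$ the set of actions $\beta$ such that $R_\beta$ is isomorphic to $R_\alpha$. ``Free'' always means essentially free.

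For an infinite amenable group, already the conjugacy class of a free action is dense (see \cite{fw,ke}). Bowen \cite[Theorem 1.1]{bo} showed that for a free group, $[\alpha]_{OE}$ is dense whenever $\alpha$ is free. He also deduced from superrigidity that this fails for many other groups. Recall that $G$ is \emph{strongly treeable} if $R_\alpha$ is treeable for every free $\alpha$. All free actions of such a group have the same cost, denoted by $c(G)$.

\begin{question}[{\cite[Question 1]{bo}, as stated in \cite{mo}}]\label{question}
Does Bowen's theorem hold for all (infinite) strongly treeable groups, for instance for $\mathit{PSL}(2,\Z)$?
\end{question}

To our knowledge, the best result so far is the following.

\begin{theorem}[Moriyama \cite{mo}]\label{thm-mo}
If $G$ is a free product of at most countably many countably infinite abelian groups, then $[\alpha]_{OE}$ is dense in $A(G,X,\mu)$ for every free $\alpha$.
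\end{theorem}

We say that $G$ \emph{splits over a finite subgroup} $C$ if it is an amalgam $G_1*_CG_2$ with $C\ne G_1,G_2$, or an HNN extension $G_1*_C$. By Stallings' theorem, a finitely generated group does so exactly when it has more than one end. Our main result answers Question \ref{question} for all groups with such a splitting.

\begin{theorem}\label{main}
Let $G$ be a countable strongly treeable group that splits over a finite subgroup.
\begin{enumerate}
\item For every ergodic treeable p.m.p.\ equivalence relation $R$ on $(X,\mu)$ of cost $c(G)$, the free actions $\gamma$ with $R_\gamma=R$ are dense in $A(G,X,\mu)$.
\item For every free action $\alpha$ of $G$, ergodic or not, the free actions in $[\alpha]_{OE}$ are dense in $A(G,X,\mu)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Conclusions (1) and (2) hold for every free product of at least two, and at most countably many, non-trivial strongly treeable groups. They also hold for every infinite, finitely generated, virtually free group.
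\end{corollary}

Thus the abelian factors in Theorem \ref{thm-mo} can be replaced by finite groups, amenable groups, surface groups, or any other strongly treeable groups, of finite or infinite cost. The existence of one action as in (1) was known for free groups and certain iterated amalgams over finite groups, by Hjorth \cite{hj} and Popa--Shlyakhtenko \cite{ps}.

The method also reaches some one-ended groups.

\begin{theorem}\label{thm-hyp}
Let $G$ be a torsion-free hyperbolic group and $\langle a\rangle$ a maximal infinite cyclic subgroup. Suppose that every free action of $G$ has a treeing containing all edges $(x,ax)$. Then conclusions (1) and (2) of Theorem \ref{main} hold for $G$. This applies to the fundamental group of every closed surface of negative Euler characteristic.
\end{theorem}

We do not settle Question \ref{question} for general one-ended groups. With no assumption on splittings, we prove the following, in which $r$ may be arbitrarily small.

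\begin{theorem}\label{thm-factor}
Let $G$ be any countably infinite strongly treeable group and $r>0$. Let $R$ be an ergodic treeable p.m.p.\ equivalence relation on $(X,\mu)$ of cost $c(G)+r$. Then the free actions $\gamma$ such that $R$ is the free product of $R_\gamma$ and a treeable relation of cost $r$ are dense in $A(G,X,\mu)$.
\end{theorem}

The proofs in \cite{bo,mo} rearrange each free factor inside its own orbits by means of Rohlin towers, which requires the factors to be infinite and amenable. We instead label the edges of a treeing by group elements, and correct the labelled treeing infinitely many times until it defines an action.

Section 2 recalls how to slide edges along an ergodic subrelation. This technique goes back to \cite{hj} and was developed in \cite{mt}; see also \cite{wr}. Section 3 contains the main new ingredient: after few edges are removed, an approximately correct labelling becomes injective along paths of any prescribed length. In Section 4 we correct a labelling in the product with a Bernoulli shift, and return to the original space by the random colouring method of Ab\'ert--Weiss \cite{aw}. Section 5 iterates these steps and proves Theorem \ref{thm-factor}. The subrelation along which we slide stays unlabelled there, and the splitting of $G$ is used in Section 6 to absorb it. Section 7 proves Theorem \ref{thm-hyp}.

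\section{Treeings and sliding}

Measure spaces are standard, non-atomic and finite. Equivalence relations are countable, Borel and measure-preserving, and null sets are ignored.

A \emph{partial isomorphism} is a measure-preserving Borel bijection $\phi$ between two subsets. We write $\phi(A)$ for $\phi(A\cap\dom\phi)$, and $\phi^n\to\psi$ if $\phi^n(A)\to\psi(A)$ in measure for all $A$. This convergence passes to domains, inverses and compositions.

A \emph{graphing} is a countable family $\Phi=(\phi_i)$ of partial isomorphisms. It has an edge from $x$ to $\phi_ix$ for each $i$ and each $x\in\dom\phi_i$. Its \emph{cost} is the total measure $\sum_i\mu(\dom\phi_i)$ of its edges. We identify $\Phi$ with its set of edges, so that $\Phi_0\subset\Phi$ is a restriction of $\Phi$.

Let $P\vee\Phi$ be the relation generated by a relation $P$ and $\Phi$. We call $\Phi$ a \emph{treeing over $P$} of $P\vee\Phi$ if, in each class of $P\vee\Phi$, its edges form a tree on the set of $P$-classes. For trivial $P$ this is a \emph{treeing}. A treeing over $P$ is itself a treeing, and adding a treeing of $P$ to it gives a treeing of $P\vee\Phi$.

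We use the following known facts.
\begin{itemize}
\item[(T1)] All treeings of a relation $R$ have the same cost, $\cost(R)$ \cite[Th\'eor\`eme IV.1]{ga}. Subrelations of treeable relations are treeable \cite[Proposition 3.3]{jkl}. A treeing of a free action lifts to every extension. Comparing two actions with their product, we see that all treeable free p.m.p.\ actions of a group $H$ have the same cost $c(H)$.
\item[(T2)] A graphing that generates an ergodic relation has a restriction that generates an ergodic hyperfinite relation (Tucker-Drob; see \cite[Theorem 1.3]{ts}). By Dye's theorem, such relations on a given space are all isomorphic, and each is generated by an ergodic automorphism. Hence every ergodic treeable relation has a treeing one of whose members is an ergodic automorphism.
\item[(T3)] The free actions form a dense $G_\delta$ subset of $A(G,X,\mu)$. So do the ergodic actions if $G$ does not have property (T) \cite[Theorems 10.8 and 12.2]{ke}.
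\end{itemize}

To \emph{slide} edges along $P$ is to move their endpoints inside $P$-classes, by piecewise partial isomorphisms, and to regroup them into a new graphing. This changes neither the cost nor the graph on the $P$-classes.

We say that $(\phi_i)$ \emph{imitates} $(\psi_i)$ on a finite partition $\Q$ if $\dom\phi_i=\dom\psi_i$ and $\phi_i(A)=\psi_i(A)$ for all $i$ and all $A\in\Q$. Imitations on a refining, generating sequence of partitions converge to $(\psi_i)$.

\begin{lemma}\label{slide}
Let $\Phi$ be a treeing over $P$ of an ergodic relation $R$, let $\Psi=(\psi_i)$ be a graphing of the same cost, and let $\Q$ be a finite partition.
\begin{enumerate}
\item If $P$ is ergodic, then $\Phi$ can be slid along $P$ so as to imitate $\Psi$ on $\Q$. We may prescribe which edges of $\Phi$ go to each index $i$, provided that the measures agree.
\item If $P$ has finitely many ergodic components and $P\vee\Psi$ is ergodic, then some treeing of $R$ over $P$ imitates $\Psi$ on $\Q$.
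\end{enumerate}
\end{lemma}

\begin{proof}
(1) Cut the members of $\Phi$ and $\Psi$ into countably many pieces, matched in pairs of equal measure, so that the domain of each piece of $\Psi$ lies in one atom of $\Q$. For a matched pair $\phi,\psi$, ergodicity gives partial isomorphisms $p\colon\dom\psi\to\dom\phi$ and $q\colon\ran\phi\to\ran\psi$ with graphs in $P$. Replace $\phi$ by $q\phi p$.

(2) We may assume that $\Q$ refines the partition into components. Choose $\Phi_0\subset\Phi$ and $\Psi_0\subset\Psi$ of the same small cost, each connecting all components of $P$. Choose $\Phi_1\subset\Phi\setminus\Phi_0$ of that cost as well. Slide $\Phi_1$ along the ergodic relation $P\vee\Phi_0$ into an imitation $\Phi_1'$ of $\Psi_0$. Then $P\vee\Phi_1'$ is ergodic, and we slide $\Phi\setminus\Phi_1$ along it into an imitation of $\Psi\setminus\Psi_0$.
\end{proof}

Let $H$ be a countable group. Let $\F$ be the free group on the set $H\setminus\{e\}$, and let $w\mapsto\bar w$ be the natural homomorphism $\F\to H$. Words are reduced and are read from right to left.

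An \emph{$H$-graphing} is a graphing $\phi=(\phi_g)$ indexed by $H\setminus\{e\}$. The edges of $\phi_g$ have \emph{label} $g$, and an \emph{$S$-edge} is an edge with label in $S$. For $w\in\F$, let $\phi_w$ be the corresponding composition. A \emph{path} is a pair $(x,w)$ with $w\neq1$ and $x\in\dom\phi_w$. It is a \emph{collision} if $\bar w=e$.

A \emph{model} is an $H$-graphing $\psi$ that is a treeing and has the following property: for almost every $x$ and every $g\in H$, exactly one $w$ satisfies $\bar w=g$ and $x\in\dom\psi_w$. The formula $g^\psi x=\psi_wx$ then defines a free action of $H$ with treeing $\psi$. Conversely, an oriented treeing of a free action becomes a model when each edge from $x$ to $gx$ is labelled by $g$. We call a model ergodic if its action is.

\section{A lemma of cutting}

Fix a model $\psi$ on $(X,\mu)$ and a non-empty finite set $S\subset H\setminus\{e\}$, and put $d=2|S|$. Let $\Gamma$ be the graph on $H$ with an edge $(s,h)$ from $h$ to $sh$ for each $(s,h)\in S\times H$. Let $\C\subset\ell^2(S\times H)$ be the closure of the space of finitely supported $1$-cycles of $\Gamma$. It is invariant under right translations. For $x\in X$, put
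\[
F_x=\{\,(s,h)\in S\times H\mid h^\psi x\in\dom\psi_s\,\}.
\]
The next lemma is a dimension argument of the kind used in \cite{ga2}.

\begin{lemma}\label{indep}
We have $\C\cap\ell^2(F_x)=0$ for almost every $x$.
\end{lemma}

\begin{proof}
Let $W_1\subset W_2\subset\cdots$ be finite sets that contain $S$ and exhaust $\F$. Each edge $(s,h)$ determines the path of $\psi$ from $h^\psi x$ to $(sh)^\psi x$. Let $E_{m,x}$ be the set of edges for which the word of this path belongs to $W_m$. Let $\C_{m,x}$ be the closure of the finitely supported cycles in $E_{m,x}$.

Sending each edge to its path defines an operator from $\ell^2(E_{m,x})$ to the $\ell^2$-space of the edges of the tree of $x$. It is bounded, because its matrix has bounded absolute row and column sums. It kills finitely supported cycles, since a tree has none, and it is isometric on $\ell^2(F_x)$. Hence $\C_{m,x}\cap\ell^2(F_x)=0$.

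The equivariant bounded measurable fields $(T_x)$ of operators on $\ell^2(S\times H)$ form a finite von Neumann algebra, with faithful normal trace
\[
\operatorname{tr}(T)=\sum_{s\in S}\int\langle T_x1_{(s,e)},1_{(s,e)}\rangle\,d\mu(x).
\]
It contains the projections $p_m,p,q$ onto $\C_{m,x}$, $\C$ and $\ell^2(F_x)$. Every finitely supported cycle lies in some $E_{m,x}$, so $p_m\uparrow p$. Since $p_m\wedge q=0$, we get $\operatorname{tr}(p\wedge q)\le\operatorname{tr}(p-p_m)\to0$.
\end{proof}

It is essential in the following lemma that $n$ does not depend on $L$.

\begin{lemma}\label{cut}
Let $\phi^n$ be $H$-graphings that are treeings, with $\phi^n_g\to\psi_g$ for every $g$, and let $\eps>0$. For all sufficiently large $n$, the following holds. For every $L$, we can delete a set of measure less than $\eps$ from the $S$-edges of $\phi^n$ so that the remaining $S$-edges contain no collision of length at most $L$.
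\end{lemma}

\begin{proof}
Choose $\delta>0$ with $(d+d^{3/2}+2)\delta<\eps$. For a finite set $K\subset H$ containing $e$, let $X_K$ be the set of $x$ with the following property:
\begin{equation}\label{good}
\parbox{0.82\textwidth}{if $\xi\in\C$ vanishes on every edge outside $F_x$ that has both ends in $K$, then $|\xi(f)|\le\delta\|\xi\|$ for every edge $f$ incident to $e$.}
\end{equation}
These Borel sets increase with $K$. If $x$ lies in none of them, a weak limit of unit vectors violating \eqref{good} is a non-zero element of $\C\cap\ell^2(F_x)$. By Lemma \ref{indep}, we can therefore fix $K$ with $\mu(X_K)>1-\delta$.

Let $\phi$ consist of the $S$-edges of $\phi^n$ with both ends in $X_K$. This deletes edges of measure less than $d\delta$. Call a path $(x,w)$ of $\phi$ a \emph{return} if $\bar w\in K$ and $x\notin\dom\psi_w$. Call a return \emph{minimal} if none of its proper subpaths is a return. Every collision is a return, and so contains a minimal return.

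\begin{claim}\label{count}
For almost every $x$ and every $\ell$, at most $d|K|\exp(\sqrt d\,\delta\ell)$ minimal returns of length $\ell$ start at $x$.
\end{claim}

\begin{proof}
Fix $k\in K$, and suppose that there are $N\geq1$ such returns $(x,w)$ with $\bar w=k$. Choose one uniformly at random. Let $x_0,\dots,x_\ell$ be its vertices, and let $e=g_0,\dots,g_\ell=k$ be the vertices of the path that $w$ traces in $\Gamma$. By minimality the $g_i$ are distinct, except that possibly $g_0=g_\ell$. So the $1$-chain $\chi$ of this path satisfies $\|\chi\|^2=\ell$.

Let $\mathcal F_i$ be generated by the first $i$ letters of $w$, and put
\[
\Delta_i=\E[\chi\mid\mathcal F_{i+1}]-\E[\chi\mid\mathcal F_i].
\]
All values of $\chi$ have the same boundary, so $\Delta_i\in\C$. Martingale differences are orthogonal, so $\sum_i\E\|\Delta_i\|^2\le\ell$.

Let $1\le i<\ell$. The first $i$ steps cancel in $\Delta_i$, which is thus a linear combination of the chains of the possible continuations from $g_i$. Translate these on the right by $g_i^{-1}$. Suppose that an initial segment $v$ of a continuation has $\bar v\in K$. Since $(x_i,v)$ is a proper subpath of a minimal return, we have $x_i\in\dom\psi_v$. The last edge of $v$ therefore belongs to $F_{x_i}$. As $x_i\in X_K$, it follows that \eqref{good} applies to the translate of $\Delta_i$.

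Let $p_i$ be the conditional probability, given $\mathcal F_i$, of the letter that actually comes next. No continuation revisits $g_i$, so $\Delta_i$ has coefficient $\pm(1-p_i)$ on the edge crossed by that letter. Hence $1-p_i\le\delta\|\Delta_i\|$, and
\[
\sum_{i=1}^{\ell-1}\E(1-p_i)^2\le\delta^2\ell .
\]
There are at most $d$ choices for each letter, so $\E[1/p_i]\le d$. Also $\log(1/p)\le(1-p)/\sqrt p$ for $0<p\le1$. The chain rule for entropy and the Cauchy--Schwarz inequality now give
\[
\log N\le\log d+\sum_{i=1}^{\ell-1}\E\log\frac1{p_i}
\le\log d+\sqrt d\sum_{i=1}^{\ell-1}\bigl(\E(1-p_i)^2\bigr)^{1/2}
\le\log d+\sqrt d\,\delta\ell .
\]
Summing over $k$ proves the claim.
\end{proof}

Choose $\ell_0$ with $\sum_{\ell>\ell_0}d|K|\exp(-\sqrt d\,\delta\ell)<\delta$. We measure a set of paths by summing, over words, the measure of the set of starting points. Since $\dom\phi^n_w\to\dom\psi_w$, the returns of length at most $\ell_0$ have measure less than $\delta$ for all large $n$. Fix such an $n$, and let $L$ be arbitrary.

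The treeing $\phi$ has bounded degree. Its edges therefore have a finite Borel colouring in which the edges of each path of length at most $L$ get distinct colours. Retain each colour class independently with probability $\exp(-2\sqrt d\,\delta)$. The expected measure of the deleted edges is at most $d^{3/2}\delta$. By Claim \ref{count}, the surviving minimal returns of length at most $L$ have expected measure less than $2\delta$. Delete the first edge of each of them. No collision of length at most $L$ remains, and for some outcome the total measure deleted is less than $\eps$.
\end{proof}

\section{Lemmas of completion and descent}

In this section $H$ is infinite. Let $(Z,\zeta)=[0,1]^H$ be the Bernoulli shift, with $(gz)(h)=z(hg)$. We assume that this action is treeable.

The first lemma corrects an approximate model on $X\times Z$. The contraction of subtrees at the end of its proof is the usual device for treeing a subrelation; compare \cite{ga,jkl}.

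\begin{lemma}\label{complete}
Let $\psi$ be a model on $(X,\mu)$, and let $\phi^n$ be $H$-graphings with $\phi^n_g\to\psi_g$ for every $g$. Let $S\subset H\setminus\{e\}$ be finite and $\eps>0$. For all sufficiently large $n$, there is an ergodic model $\psi'$ on $X\times Z$ that contains the labelled edges of $(\phi^n_s\times s)_{s\in S}$, except for a set of measure less than $\eps$.
\end{lemma}

\begin{proof}
Let $u_g(x)$ be the word $w$ with $\bar w=g$ and $x\in\dom\psi_w$. Let $X^n_g$ be the set of $x$ such that, for $w=u_g(x)$, the point $\phi^n_wx$ is defined and lies in $\ran\psi_w$. For $\bar w=g$, both the domains and the ranges of the $\psi_w$ partition $X$. It follows that $\mu(X_g^n)\to1$ and that $x\mapsto\phi^n_{u_g(x)}x$ is injective on $X^n_g$. Extend this map to $\sigma^n_g\in\Aut(X,\mu)$. Then $\sigma_g^n\to g^\psi$.

By (T2), the Bernoulli shift has a model $\tau$ some of whose edges form the graph of an ergodic automorphism $b$. Choose $D\subset Z$ of positive measure, and call the edges $(z,bz)$ with $z\in D$ \emph{special}. We take $D$ so small that
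\begin{equation}\label{special}
\sum_{s\in S}\zeta(\{\,z\mid\text{the $\tau$-path from $z$ to $sz$ has a special edge}\,\})<\eps/2 .
\end{equation}
To each non-special edge of $\tau$ with label $g$, assign $\sigma^n_g$. To the special edges, assign automorphisms of $X$ so that the product along the $b$-orbit, from each $z\in D$ to its first return to $D$, is one fixed weakly mixing automorphism $\sigma$. Only countably many automorphisms are needed.

Since $\tau$ is a treeing, this assignment extends to a cocycle $\kappa$. We obtain a free action
\[
g^\gamma(x,z)=(\kappa(g,z)x,gz).
\]
The first return map of the lift of $b$ to $X\times D$ is the product of $\sigma$ with the first return map of $b$. This product is ergodic, and hence so is $\gamma$.

Lift $\tau$ to a treeing of $R_\gamma$. Call a lifted edge with origin $(x,z)$ and label $g$ \emph{regular} if it is not special and $x\in X^n_g$. Give it the word $u_g(x)$ if it is regular, and the one-letter word $g$ otherwise. Multiplying along paths gives a cocycle $w\colon H\times(X\times Z)\to\F$ for $\gamma$, with $\overline{w(g,y)}=g$.

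Fix $s\in S$, and fix $z$ whose $\tau$-path to $sz$ has no special edge. Lift this path starting at $(x,z)$. The $X$-coordinates of its finitely many vertices are the images of $x$ under automorphisms that converge, as $n\to\infty$, to those given by the action of $\psi$. So for all $x$ outside a set of measure tending to zero, the lifted edges are regular, and they carry the same words as the corresponding steps in the $\psi$-orbit of $x$.

For $x\in\dom\psi_s$, the product of these words is $u_s(x)=s$. Moreover, a regular edge moves the $X$-coordinate by applying $\phi^n$ along its word. We now use $\dom\phi_s^n\to\dom\psi_s$, \eqref{special} and dominated convergence. For large $n$, they give
\begin{equation}\label{agree}
w(s,y)=s\quad\text{and}\quad s^\gamma y=(\phi^n_s\times s)y
\end{equation}
for all $s\in S$ and $y\in\dom\phi^n_s\times Z$, except on a set of total measure less than $\eps$.

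It remains to find a treeing of $R_\gamma$ containing these edges. The map $g^\gamma y\mapsto w(g,y)$ embeds the orbit of $y$ as a subset $V_y$ of the Cayley tree of $\F$, whose edges go from $v$ to $tv$ for $t\in H\setminus\{e\}$. Changing $y$ in its orbit changes this embedding by a right translation.

Enumerate the letters and their inverses. For each vertex $v$, choose the lexicographically least among the shortest paths from $v$ to $V_y$. A terminal segment of a chosen path is again chosen. So the vertices whose paths end at a given point of $V_y$ form a subtree. Contracting these subtrees gives an oriented tree on $V_y$.

This construction is Borel and commutes with right translations, so it defines a model $\psi'$ for $\gamma$. The model contains the edge from $y$ to $s^\gamma y$ whenever $w(s,y)=s$. By \eqref{agree}, it is as required.
\end{proof}

The second lemma returns from $X\times Z$ to $X$. It adapts the argument of \cite{aw}.

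\begin{lemma}\label{descent}
Let $\phi$ be an $H$-graphing that is a treeing, and let $S$ be finite. For each $L$, let $\phi^L$ be a set of $S$-edges of $\phi$ with no collision of length at most $L$. Then there are isomorphisms $\theta_L\colon X\to X\times Z$ such that $\theta_L(A)\to A\times Z$ for every $A\subset X$, and
\begin{equation}\label{error}
\mu(\{\,x\in\dom\phi^L_s\mid\theta_Lx\in B,\ \theta_L\phi_sx\notin(\phi_s\times s)(B)\,\})\to0
\end{equation}
for every $s\in S$ and every $B\subset X\times Z$.
\end{lemma}

\begin{proof}
Fix a finite set $K\subset H$, finite partitions $\mathcal P$ of $X$ and $\mathcal I$ of $[0,1]$, and $\delta>0$. Let $L\geq|K|$. In $X\times K$, join $(x,ks)$ to $(\phi_sx,k)$ whenever $x\in\dom\phi^L_s$ and $k,ks\in K$.

A non-backtracking path of length $|K|$ in this graph would repeat a second coordinate, and would give a collision of length at most $L$. Hence the components are finite, and they form a standard Borel space $V$. Let $v(x,k)$ be the component of $(x,k)$. Since $\phi$ is a treeing, for almost every pair $(x,x')$ the $2|K|$ points $v(x,k)$ and $v(x',k)$ are distinct.

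Partition $V$ into finitely many Borel sets, and give these sets independent uniform labels in $[0,1]$. Let $f(x)\in\mathcal I^K$ record the atoms containing the labels of the points $v(x,k)$. If the partition of $V$ is fine enough, then $f(x)$ and $f(x')$ are independent with the product distribution for all pairs outside a set of arbitrarily small measure.

For $p\in\mathcal I^K$, let $[p]\subset Z$ be the corresponding cylinder. By computing first and second moments, we find an outcome for which $\mu(A\cap f^{-1}(p))$ is as close as we wish to $\mu(A)\zeta([p])$, for all $A\in\mathcal P$ and all $p$. So there is an isomorphism $\theta$ with $\theta(A)=A\times Z$ for $A\in\mathcal P$, such that $\theta x\in X\times[f(x)]$ outside a set of measure $\delta$. By construction,
\begin{equation}\label{shift}
f(\phi_sx)(k)=f(x)(ks)\qquad(x\in\dom\phi^L_s,\ \ k,ks\in K).
\end{equation}

As $L\to\infty$, let $K$ slowly exhaust $H$, let $\mathcal P$ and $\mathcal I$ run through refining generating sequences, and let $\delta\to0$. Then $\theta_L(A)\to A\times Z$ for all $A$, which gives \eqref{error} for $B=A\times Z$. Equation \eqref{shift} gives it for $B=X\times[p]$, for each cylinder $[p]$ that occurs in the construction. Finally, \eqref{error} passes to finite intersections, finite unions and limits in measure.
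\end{proof}

\section{Construction of free factors}

\begin{proposition}\label{construct}
Let $H$ be an infinite group whose Bernoulli shift $Z$ is treeable, and let $\U$ be a neighbourhood of a treeable free action $\beta\in A(H,X,\mu)$. Let $P$ be an ergodic relation on $X$, and $\Phi$ a treeing over $P$ of cost $c(H)$. Then $\Phi$ can be slid along $P$ into an ergodic model whose action belongs to $\U$.
\end{proposition}

\begin{proof}
Identify the edges of $\Phi$, preserving measure, with $I=[0,c(H))$. Let $\eta$ be the finite measure $\exp(-t)\,dt$ on $I$. A \emph{state} is an $H$-graphing obtained by sliding $\Phi$ along $P$. It is a treeing, and its edges are indexed by $I$.

Let $\psi$ be a model on a probability space $Y$. We say that a sequence of states $\phi^n$, with isomorphisms $\theta_n\colon X\to Y$, \emph{approximates} $\psi$ if
\begin{itemize}
\item $\theta_n\phi^n_g\theta_n^{-1}\to\psi_g$ for every $g$, and
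\item the $\eta$-measure of the edges of $\phi^n$ with labels outside a finite set $S$ tends to zero, uniformly in $n$, as $S$ exhausts $H\setminus\{e\}$.
\end{itemize}
We say that an $H$-graphing \emph{$(S,\eps)$-contains} $\phi$ if it contains the labelled $S$-edges of $\phi$, except for a set of measure less than $\eps$.

\begin{claim}\label{step}
Suppose that $(\phi^n,\theta_n)$ approximates a model. Let $S$ be finite and $\eps>0$. For all sufficiently large $n$, there is a sequence $(\chi^L,\theta'_L)$ approximating an ergodic model on $X\times Z$, such that every $\chi^L$ $(S,\eps)$-contains $\phi^n$, and $\theta'_L(A)\to A\times Z$ for all $A\subset X$.
\end{claim}

\begin{proof}
Apply Lemmas \ref{cut} and \ref{complete} to $\theta_n\phi^n\theta_n^{-1}$ with $\eps/3$, and transport the conclusions back to $X$. Fix a large $n$ and write $\phi=\phi^n$. We obtain restrictions $\phi^L$ with no collision of length at most $L$, and an ergodic model $\psi'$ on $X\times Z$. By (T1), $\psi'$ has cost $c(H)$.

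For $s\in S$, let $B_s$ be the set on which $\psi'_s$ and $\phi_s\times s$ are both defined and agree. Let $\theta'_L$ be given by Lemma \ref{descent}. Choose a refining generating sequence of finite partitions $\Q_L$ of $X\times Z$, in which each $B_s$ is a union of atoms. Let it refine so slowly that the sum of the measures in \eqref{error}, over $s\in S$ and $B\in\Q_L$, tends to zero.

\emph{Keep} the edge of $\phi^L_s$ at $x$ if $\theta'_Lx\in B$ and $\theta'_L\phi_sx\in\psi'_s(B)$ for some atom $B\subset B_s$. The $S$-edges of $\phi$ that are not kept have measure at most $2\eps/3+o(1)$. We discard the finitely many $L$ for which this measure is not less than $\eps$.

The kept edges extend, atom by atom, to an $H$-graphing that imitates $(\theta'_L)^{-1}\psi'\theta'_L$ on $(\theta'_L)^{-1}\Q_L$. The kept edges have finite measure, so the edges added here have the same total measure as all the edges of $\phi$ that are not kept. By Lemma \ref{slide}(1), we can slide the latter into an imitation of the former. Together with the kept edges, this gives a state $\chi^L$ with $\theta'_L\chi_g^L(\theta'_L)^{-1}\to\psi'_g$ for every $g$.

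To obtain the uniformity in the definition, enumerate $H\setminus\{e\}$ as $g_1,g_2,\ldots$, beginning with $S$. Assign these labels in order to the edges being slid, taken in their order in $I$. For $j\ge|S|$, let $t_j$ be the measure of the edges of $\psi'$ with labels $g_1,\dots,g_j$, so that $t_j\uparrow c(H)$. The edges of $\chi^L$ with later labels lie in $[t_j-|S|,\infty)$, which suffices if $c(H)=\infty$. They have measure $c(H)-t_j$, which suffices otherwise.
\end{proof}

For an $H$-graphing $\phi$ on $X$, put
\[
\lambda_\phi(g,A,B)=\mu\Bigl(B\cap\bigcup_{\bar w=g}\phi_w(A)\Bigr).
\]
For a model, this is $\mu(g^\phi A\cap B)$. Lower bounds on $\lambda$ persist in the following sense.

\begin{claim}\label{persist}
Suppose that $(\phi^n,\theta_n)$ approximates $\psi$, that $\theta_nA_n\to A$ and $\theta_nB_n\to B$, and that $\lambda_\psi(g,A,B)>t$. Then there are a finite set $S$ and $\eps>0$ such that, for all large $n$, every $H$-graphing $\phi$ that $(S,\eps)$-contains $\phi^n$ satisfies $\lambda_\phi(g,A_n,B_n)>t$.
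\end{claim}

\begin{proof}
Finitely many words $w$ already give the strict inequality for $\psi$. Let $S$ contain their letters. The same words give the inequality for $\phi^n$, with a fixed margin, when $n$ is large. Deleting edges of measure $\eps$ shrinks $\dom\phi^n_w$ by at most $|w|\eps$.
\end{proof}

We now iterate. Let $(A_i)$ be dense in the measure algebra of $X$, and let $(g_i)$ enumerate $H$. At stage $0$, take a model for $\beta$. Lemma \ref{slide}(1), with labels assigned in order, gives a sequence approximating it with $\theta_n=\mathrm{id}$.

At stage $k$, we choose a finite set $S_k$, a number $\eps_k>0$, and then a late term $\phi^{(k)}$ of the current sequence. Claim \ref{step}, applied with $S_k$ and $\eps_k/2$, supplies the sequence for stage $k+1$. We take $S_k$ increasing and $\eps_{k+1}\le\eps_k/2$.

By Claim \ref{persist}, we can arrange that every $\phi$ which $(S_k,\eps_k)$-contains $\phi^{(k)}$ has the following properties.
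\begin{itemize}
\item[(a)] If $k=0$, then $\lambda_\phi(g,A,g^\beta A)>\mu(A)-\delta$ for finitely many pairs $(g,A)$ and some $\delta>0$. These data are chosen so that any action satisfying the inequalities lies in $\U$.
\item[(b)] If $k\ge1$, then $\lambda_\phi(g_i,X,X)>1-2^{-k}$ for all $i\le k$.
\item[(c)] If $k\ge1$ and $i,j\le k$, then $\lambda_\phi(g,A_i,A_j)>\mu(A_i)\mu(A_j)-2^{-k}$ for some $g$.
\end{itemize}
For (c), we use that the current model is ergodic and that $\theta_n(A_i)\to A_i\times Z$. By the definition of approximation, we can also arrange the following.
\begin{itemize}
\item[(d)] The edges of $\phi^{(k)}$ with labels outside $S_k$ have $\eta$-measure less than $2^{-k}$.
\item[(e)] We have $\mu(\dom\phi^{(k)}_w)<2^{-k}$ for the first $k$ words in a fixed enumeration of $\{\,w\neq1\mid\bar w=e\,\}$.
\end{itemize}

By (d) and the Borel--Cantelli lemma, almost every $t\in I$ indexes the same labelled edge in all but finitely many $\phi^{(k)}$. These limit edges form a state $\phi$, which $(S_k,\eps_k)$-contains $\phi^{(k)}$ for every $k$.

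By (e) and Fatou's lemma, $\phi$ has no collisions. By (b), applied to $g^{-1}$, almost every $x$ lies in $\dom\phi_w$ for some $w$ with $\bar w=g$. This $w$ is unique, since two such words would give a collision. Thus $\phi$ is a model. By (c) we have $\sup_g\mu(g^\phi A\cap B)\ge\mu(A)\mu(B)$ for all $A$ and $B$, so it is ergodic. By (a), its action lies in $\U$.
\end{proof}

Working on one small piece of the space at a time, we can make the auxiliary relation $P$ cheap.

\begin{proposition}\label{pieces}
Let $(Y,\nu)$ be a finite measure space, partitioned into sets $Y_1,\dots,Y_m$ of positive measure, and let $r\ge2\max_j\nu(Y_j)$. For each $j$, let $H_j$ be an infinite group with treeable Bernoulli shift, and let $\U_j$ be a neighbourhood of a treeable free action of $H_j$ on $Y_j$. Let $R$ be an ergodic treeable relation on $Y$ with
\[
\cost(R)=r+\sum_jc(H_j)\nu(Y_j).
\]
Then there are free ergodic actions $\gamma_j\in\U_j$ such that $R$ has a treeing of cost $r$ over $\bigsqcup_jR_{\gamma_j}$.
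\end{proposition}

\begin{proof}
By (T2), $R$ has a treeing over an ergodic hyperfinite relation $P_0$. Split it into graphings $\Phi_1,\dots,\Phi_m,\Phi$, where $\cost(\Phi_j)=(c(H_j)-1)\nu(Y_j)$ and $\cost(\Phi)=r$. The relation $P_0$ has a treeing $\Pi_1\sqcup\dots\sqcup\Pi_m$, where $\Pi_1$ is an ergodic automorphism of $Y_1$, and $\Pi_j$ joins each point of $Y_j$ to one point of $Y_1$ for $j\geq2$. Thus $\cost(\Pi_j)=\nu(Y_j)$.

For $j=1,\dots,m$ in turn, we modify this treeing of $R$. Suppose that $\gamma_i$ and $\Pi_i'\subset\Pi_i$ have been defined for $i<j$. Suppose also that they generate, together with $\Pi_j,\dots,\Pi_m$, an ergodic relation $P_{j-1}$.

Take $\Phi_j$ and a part of $\Phi$ of cost $\nu(Y_j)$, and slide these edges along $P_{j-1}$ so that all their ends lie in $Y_j$. Apply Proposition \ref{construct} on $Y_j$, with the normalized measure and the restriction of $P_{j-1}$. It slides these edges into a model for a free ergodic action $\gamma_j\in\U_j$.

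Let $\Pi'_j$ be empty if $j=1$. Otherwise let it be a part of $\Pi_j$ of positive cost less than $r/(2m)$. Move $\Pi_j\setminus\Pi'_j$ into $\Phi$. The resulting relation $P_j$ is again ergodic, and $\Phi$ still has cost at least $r/2$, so the induction continues. At the end, $\Phi\sqcup\Pi'_1\sqcup\dots\sqcup\Pi_m'$ is the required treeing.
\end{proof}

We note that for every $m$,
\begin{equation}\label{split}
\parbox{0.82\textwidth}{the free actions of $G$ that admit a partition of $X$ into $m$ invariant sets of measure $1/m$ are dense.}
\end{equation}
Indeed, let $\beta$ be free, and consider its product with the trivial action on $m$ points. Conjugate this product by an isomorphism taking $A\times\{1,\dots,m\}$ to $A$ for every $A$ in a finite algebra of sets. The result is close to $\beta$ if the algebra is large enough, and (T3) gives \eqref{split}.

\begin{proof}[Proof of Theorem \ref{thm-factor}]
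Take $m$ with $2/m\le r$. Apply Proposition \ref{pieces} to the $m$ pieces of an action as in \eqref{split}, and let $\gamma$ be the disjoint union of the $\gamma_j$.
\end{proof}

\section{Proof of the Main Theorem}

We first reduce Theorem \ref{main} to a statement about ergodic relations.

\begin{lemma}\label{reduce}
Let $G$ be infinite and strongly treeable. Suppose that, for every ergodic treeable relation $R$ of cost $c(G)$, the free actions $\gamma$ with $R_\gamma$ isomorphic to $R$ are dense. Then conclusions (1) and (2) of Theorem \ref{main} hold.
\end{lemma}

\begin{proof}
The full group of an ergodic relation is weakly dense in $\Aut(X,\mu)$. So if some conjugate of an action generating $R$ lies in a given open set, then so does a conjugate by an element of the full group of $R$. This proves (1).

For (2), let $\U$ be the neighbourhood of $\beta$ defined by $\mu(g^\gamma A\bigtriangleup g^\beta A)<\eps$ for finitely many pairs $(g,A)$. The ergodic components of the free action $\alpha$ are non-atomic. By Rohlin's skew product theorem, we may therefore regard $\alpha$ as an action $(\omega,x)\mapsto(\omega,g^{\alpha_\omega}x)$ on $\Omega\times X$. Here $\Omega$ is a standard probability space, possibly with atoms, and $\omega\mapsto\alpha_\omega$ is a Borel family of free ergodic actions.

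The set of pairs $(\omega,\gamma)$ such that $\gamma\in\U$ is free and has the same orbits as $\alpha_\omega$ is Borel. By (1), its sections are non-empty. The Jankov--von Neumann theorem gives a measurable selection $\omega\mapsto\gamma_\omega$, and hence a free action on $\Omega\times X$ with the same orbits as $\alpha$. Conjugate this action by an isomorphism $\Omega\times X\to X$ that takes $\Omega\times B$ to $B$ for each of the sets $B=A$ and $B=g^\beta A$ above. The result lies in $\U$.
\end{proof}

Now let $G$ split over the finite group $C$. In the case of an amalgam with an infinite factor, let $G_1$ be infinite. Consider an action $\beta$ of $G$ whose restrictions to the $G_i$ are free. We associate to it a space $Y\supset X$, a relation $P_\beta$ on $Y$, and a finite graphing $\Psi_\beta$.
\begin{itemize}
\item[(i)] Suppose that $G=G_1*_C$, with stable letter $t$. Let $Y=X$, and let $P_\beta$ be the orbit relation of $G_1$. Let $\Psi_\beta$ be the restriction of $t^\beta$ to a fundamental domain $D$ for $C$.
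\item[(ii)] Suppose that $G=G_1*_CG_2$, with $G_2$ finite. Let $Y$ and $P_\beta$ be as in (i). Let $\Psi_\beta$ consist of the restrictions of the $g_i^\beta$ to a fundamental domain $D$ for $G_2$, where the $g_i$ represent the cosets $Cg\neq C$ in $G_2$.
\item[(iii)] Suppose that $G=G_1*_CG_2$, with both factors infinite. Let $Y=X\sqcup X'$, where $X'$ is a copy of $X$. Let $P_\beta$ be given by the $G_1$-orbits on $X$ and the $G_2$-orbits on $X'$. Let $\Psi_\beta$ map a fundamental domain $D\subset X$ for $C$ identically onto its copy.
\end{itemize}
In each case, the cost $r$ of $\Psi_\beta$ is positive and finite, and it depends only on the splitting.

Any graphing $\Phi$ with the same domains and ranges as $\Psi_\beta$ defines a new action $\beta_\Phi$ of $G$, which agrees with $\beta$ on $G_1$.
\begin{itemize}
\item[(i)] Let $t$ act by $cx\mapsto(tct^{-1})\phi(x)$, for $c\in C$ and $x\in D$.
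\item[(ii)] Conjugate the $G_2$-action by the $C$-equivariant automorphism that fixes each $x\in D$ and sends $g_ix$ to $\phi_i(x)$.
\item[(iii)] Pull back the $G_2$-action on $X'$ by the $C$-equivariant extension of $\phi$.
\end{itemize}
Clearly $\beta_\Phi\to\beta$ as $\Phi\to\Psi_\beta$. The orbit relation of $\beta_\Phi$ is the restriction of $P_\beta\vee\Phi$ to $X$.

The stabilizer of a point under $\beta_\Phi$ acts freely on the Bass--Serre tree. The quotient is the graph that $\Phi$ forms on the $P_\beta$-classes in the class of that point, after one edge at each $G_2$-vertex is contracted in case (ii). Therefore
\begin{equation}\label{free}
\text{$\beta_\Phi$ is free if and only if $\Phi$ is a treeing over $P_\beta$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Let $R$ be ergodic and treeable of cost $c(G)$, and let $\U\subset A(G,X,\mu)$ be open and non-empty. By Lemma \ref{reduce}, it suffices to find a free action in $\U$ whose orbit relation is isomorphic to $R$.

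Suppose first that $G_1$ is finite, so that we are in case (i) or (ii). Since $G$ acts on a tree without a fixed point, it does not have property (T). By (T3), there is a free ergodic $\beta\in\U$. Apply (T2) to the graph formed by $\Psi_\beta$ on the standard space of $P_\beta$-classes. This gives $\Psi_0\subset\Psi_\beta$ such that $P=P_\beta\vee\Psi_0$ is ergodic and hyperfinite.

By (T2) again, we may replace $R$ by an isomorphic copy that has a treeing over $P$. This treeing has cost $c(G)-1$, and by \eqref{free} so does $\Psi_\beta\setminus\Psi_0$. Slide the former into an imitation of the latter on a fine partition, and add $\Psi_0$. We obtain a treeing $\Phi$ of $R$ over $P_\beta$ that is as close to $\Psi_\beta$ as we wish. Then $\beta_\Phi$ lies in $\U$, is free, and generates $R$.

Suppose now that $G_1$ is infinite. The Bernoulli shift of each infinite $G_i$ is treeable, because it is isomorphic to the restriction of that of $G$. Choose $m$ with $2/m\le r$, and choose $\beta\in\U$ as in \eqref{split}. Then $Y$ is partitioned into $P_\beta$-invariant pieces of measure $1/m$. On each piece, an infinite $G_i$ acts freely and treeably.

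Let $\widetilde R=R$ in cases (i) and (ii). In case (iii), let $\widetilde R$ be generated by $R$ and the identification of $X$ with $X'$. The same construction applied to $R_\beta$ gives $P_\beta\vee\Psi_\beta$. Hence $\cost(\widetilde R)=\cost(P_\beta)+r$ by \eqref{free}.

Proposition \ref{pieces} now gives free actions of the infinite groups $G_i$, on $X$ or $X'$, that are arbitrarily close to those given by $\beta$. They are ergodic on each piece, and $\widetilde R$ has a treeing of cost $r$ over their orbit relation.

To combine these actions, we use a simple fact. If free actions $\gamma_n$ of $C$ converge to a free action $\gamma$, then $\gamma_n$ is conjugated to $\gamma$ by automorphisms $\theta_n\to\mathrm{id}$. Indeed, take a fundamental domain $D$ for $\gamma$. Put $\theta_n(c^{\gamma_n}x)=c^\gamma x$ for those $x\in D$ that satisfy $c^{\gamma_n}x\in c^\gamma D$ for all $c\in C$, and extend equivariantly to the small remaining set.

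Using automorphisms close to the identity, we can thus restore the defining relations of $G$. In case (i), we compose $t^\beta$ with such automorphisms on both sides. In case (ii), we conjugate the $G_2$-action of $\beta$. In case (iii), we conjugate the new $G_2$-action, together with $\widetilde R$, by an automorphism of $X'$. We obtain $\beta'\in\U$ such that $P_{\beta'}$ has finitely many ergodic components and $\widetilde R$ has a treeing of cost $r$ over $P_{\beta'}$. The restriction of $\widetilde R$ to $X$ is still $R$.

Modify each member of $\Psi_{\beta'}$ on a set of small measure, keeping its domain and range, so that it joins every component meeting its domain to every component meeting its range. Call the result $\Psi$. In cases (i) and (iii), the domain and the range are fundamental domains for finite subgroups of the $G_i$. In case (ii), the sets $D$ and $g_iD$ together form a fundamental domain for $C$. In every case it follows that $P_{\beta'}\vee\Psi$ is ergodic.

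By Lemma \ref{slide}(2), there is a treeing $\Phi$ of $\widetilde R$ over $P_{\beta'}$ that imitates $\Psi$ on an arbitrarily fine partition. We may therefore assume that $\beta'_\Phi\in\U$. This action generates $R$, and it is free by \eqref{free}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
A free product of strongly treeable groups is strongly treeable, since we can take the union of treeings for the factors. It splits over the trivial group. By \eqref{free}, amalgams and HNN extensions of strongly treeable groups over finite subgroups are strongly treeable too. An infinite, finitely generated, virtually free group is obtained from finite groups by these operations, and it splits over a finite subgroup.
\end{proof}

\section{Some one-ended groups}

Under the hypothesis of Theorem \ref{thm-hyp}, the edges labelled $a$ can be protected throughout the construction. Their orbit relation can then serve as $P$.

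Let $H=G$. In this section, all $G$-graphings $\phi$ under consideration have $\phi_a$ an automorphism, and all finite label sets $S$ contain $a$. We call the letters $a^{\pm1}$ of $\F$, and the edges labelled $a$, \emph{protected}.

\begin{lemma}\label{relcut}
In this setting, Lemma \ref{cut} holds without deleting any protected edge.
\end{lemma}

\begin{proof}
A \emph{syllable} of a word is a maximal subword of protected letters. Call a word \emph{separated} if its syllables, traced in $\Gamma$, lie in distinct cosets $\langle a\rangle h$. Subwords of separated words are separated.

The group $G$ is hyperbolic relative to $\langle a\rangle$ \cite[Corollary 1.7]{os1}. We use Osin's estimate \cite[Lemma 2.27]{os2}, which in this case reads as follows. Fix a finite generating set, and form the Cayley graph with respect to its disjoint union with $\langle a\rangle$. Suppose that a cycle in this graph has $\langle a\rangle$-edges $a^{m_1},\dots,a^{m_j}$, lying in distinct cosets. Then $\sum_i|m_i|$ is at most a constant times the number of edges of the cycle.

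Take a generating set containing $S$, and close up a separated word $w$ in $S$ by a shortest word in the generators. If $w$ has $k$ unprotected letters and $\bar w\in K$, we obtain
\begin{equation}\label{osin}
|w|\le Mk+M'.
\end{equation}
Here $M\ge1$ depends only on $S$, and $M'$ depends only on $S$ and $K$.

Suppose that a set of $S$-edges, containing all protected edges, has a collision of length at most $L$. Choose a collision with the fewest unprotected letters. It has at least one, since $a$ has infinite order. Moving an initial syllable to the end, we may assume that it starts with an unprotected letter.

This collision is separated. Otherwise, the part between two syllables in the same coset, followed by a power of $a$, would be a collision with fewer unprotected letters. By \eqref{osin}, its length is at most $ML+M'$. Hence it suffices to destroy the separated minimal returns of length at most $ML+M'$.

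We follow the proof of Lemma \ref{cut}, choosing $\delta$ with $(d+Md^{3/2}+2)\delta<\eps$. First delete only the unprotected edges with an end outside $X_K$. Claim \ref{count} remains valid. Indeed, if $x_i\notin X_K$, then only protected edges meet $x_i$, so the next letter is forced and $p_i=1$.

Next, retain each colour class of unprotected edges with probability $\exp(-2M\sqrt d\,\delta)$. By \eqref{osin}, a separated return of length $\ell$ survives with probability at most $\exp(-2\sqrt d\,\delta(\ell-M'))$. The rest of the estimate is unchanged, once $\ell_0$ is enlarged to absorb the factor involving $M'$. Finally, every return has an unprotected edge, because $\psi_a$ is an automorphism. We delete one such edge from each surviving separated minimal return of length at most $ML+M'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-hyp}]
Let $R$ be ergodic and treeable of cost $c(G)$. By (T2), it has a treeing $\{p\}\sqcup\Phi$, where $p$ is an ergodic automorphism. Let $P$ be the orbit relation of $p$. We repeat the proof of Proposition \ref{construct}. A state now has $\phi_a=p$, and its other edges are obtained by sliding $\Phi$ along $P$. Thus every state is a treeing of $R$. Three modifications are needed.

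First, let $\beta$ be free, and choose a model for it with $\psi_a=a^\beta$. By Halmos' conjugacy lemma, there are $\theta_n$ with $\theta_np\theta_n^{-1}\to a^\beta$. Sliding $\Phi$ gives an initial approximating sequence with these $\theta_n$. We impose condition (a) on the sets $\theta_n^{-1}A$ and $\theta_n^{-1}g^\beta A$, as Claim \ref{persist} allows.

Second, in Lemma \ref{complete} we take $\tau$ to contain all edges $(z,az)$, and we use no special edges. Here $u_a(x)=a$ and $X_a^n=X$. So \eqref{agree} holds everywhere for $s=a$, and $\psi'_a=p\times a$. The model $\psi'$ is ergodic, because $p$ is ergodic and $a$ is mixing on $Z$.

Third, in Claim \ref{step} we use Lemma \ref{relcut}, so that $\phi^L_a=p$ for every $L$. Then \eqref{error} gives $\theta'_Lp(\theta'_L)^{-1}\to p\times a$. We may therefore keep all protected edges, and treat the other labels as before.

The limit state is a model and a treeing of $R$. By (a), a conjugate of its action lies in the prescribed neighbourhood of $\beta$. Lemma \ref{reduce} gives (1) and (2).

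It remains to verify the hypothesis for a closed surface with Euler characteristic $\chi<0$. We use the planar duality argument of \cite{cgmt}. The fundamental group has a one-vertex presentation $\langle a,b,\ldots\mid[a,b]W\rangle$ with $k=2-\chi\ge3$ generators, where $W$ does not involve $a$ or $b$. Some homomorphism to $\Z$ sends $a$ to $1$, so $\langle a\rangle$ is maximal cyclic.

The Cayley complex is a plane. For a free action, the duals of the copies of this complex on the orbits form a measure-preserving Borel graph. Remove the dual edges that cross $a$-edges. The remaining graph is regular of degree $2k-2\ge4$. It has no cycles, because a cycle would surround a vertex and so would cross the infinite $a$-line through that vertex.

An aperiodic, locally finite, measure-preserving Borel graph with no two-ended components has, almost everywhere, a Borel spanning subforest all of whose components are one-ended \cite{cgmt}. Take such a subforest, and consider the Cayley edges that it does not cross. They contain no cycle, since every face is joined to infinity in the subforest. They connect each orbit, since the subforest contains neither a cycle nor a bi-infinite line. They therefore form a treeing, and this treeing contains all $a$-edges.
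\end{proof}

\begin{thebibliography}{CGMT}

\bibitem[AW]{aw} M. Ab\'ert and B. Weiss, \emph{Bernoulli actions are weakly contained in any free action}, Ergodic Theory Dynam. Systems 33 (2013), 323--333.

\bibitem[Bo]{bo} L. Bowen, \emph{Weak density of orbit equivalence classes of free group actions}, Groups Geom. Dyn. 9 (2015), 811--830.

\bibitem[CGMT]{cgmt} C. T. Conley, D. Gaboriau, A. S. Marks and R. D. Tucker-Drob, \emph{One-ended spanning subforests and treeability of groups}, arXiv:2104.07431.

\bibitem[FW]{fw} M. Foreman and B. Weiss, \emph{An anti-classification theorem for ergodic measure preserving transformations}, J. Eur. Math. Soc. 6 (2004), 277--292.

\bibitem[Ga1]{ga} D. Gaboriau, \emph{Co\^ut des relations d'\'equivalence et des groupes}, Invent. Math. 139 (2000), 41--98.

\bibitem[Ga2]{ga2} D. Gaboriau, \emph{Invariants $\ell^2$ de relations d'\'equivalence et de groupes}, Publ. Math. Inst. Hautes \'Etudes Sci. 95 (2002), 93--150.

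\bibitem[Hj]{hj} G. Hjorth, \emph{A lemma for cost attained}, Ann. Pure Appl. Logic 143 (2006), 87--102.

\bibitem[JKL]{jkl} S. Jackson, A. S. Kechris and A. Louveau, \emph{Countable Borel equivalence relations}, J. Math. Log. 2 (2002), 1--80.

\bibitem[Ke]{ke} A. S. Kechris, \emph{Global aspects of ergodic group actions}, Math. Surveys Monogr. 160, Amer. Math. Soc., 2010.

\bibitem[MT]{mt} B. D. Miller and A. Tserunyan, \emph{Edge sliding and ergodic hyperfinite decomposition}, arXiv:1704.06019.

\bibitem[Mo]{mo} T. Moriyama, \emph{Weak density of orbit equivalence classes and free products of infinite abelian groups}, arXiv:1902.07886.

\bibitem[Os1]{os1} D. V. Osin, \emph{Elementary subgroups of relatively hyperbolic groups and bounded generation}, Internat. J. Algebra Comput. 16 (2006), 99--118.

\bibitem[Os2]{os2} D. V. Osin, \emph{Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems}, Mem. Amer. Math. Soc. 179 (2006), no.~843.

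\bibitem[PS]{ps} S. Popa and D. Shlyakhtenko, \emph{Representing interpolated free group factors as group factors}, arXiv:1805.10707.

\bibitem[Ts]{ts} A. Tserunyan, \emph{Pointwise ergodic theorem for locally countable quasi-pmp graphs}, J. Mod. Dyn. 18 (2022), 609--655.

\bibitem[Wr]{wr} K. Wr\'obel, \emph{Orbit equivalence and total weak mixing of free group actions}, arXiv:2608.20165.

\end{thebibliography}

\end{document}
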